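\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\sTor}{\mathcal{T}\!\mathit{or}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Pfaffian Subschemes and Self-Dual Minimal Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walter's theorem, which says when a locally
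Gorenstein subcanonical subscheme $X\subset\PP^{n+3}$ of codimension
$3$ is Pfaffian, over any field of characteristic different from $2$.
The lower half of the \v{C}ech complex of $X$ is self-dual over the
polynomial ring. Its minimal free resolution is therefore isomorphic
to its own dual, and averaging makes the isomorphism symmetric. The
vector bundle in the Pfaffian resolution is then obtained as a kernel.
\end{abstract}

\maketitle

Let $\cE$ be a vector bundle of odd rank $2p+1$ on
$\PP=\PP^{n+3}_k$, and let $f\colon\cE^\vee(-t)\to\cE$ be
skew-symmetric. If the Pfaffians of order $2p$ of $f$ cut out a
subscheme $X$ of codimension $3$, then by \cite{BE} one can twist
$\cE$, and adjust $t$ accordingly, so that they form the map $g$ in an
exact sequence
\begin{equation}\label{resol}
0\to\cO_\PP(-t)\xrightarrow{g^\vee}\cE^\vee(-t)\xrightarrow{f}\cE
\xrightarrow{g}\cO_\PP\to\cO_X\to0.
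\end{equation}
A subscheme of codimension $3$ with such a resolution is called
\emph{Pfaffian}. It is locally Gorenstein, and
$\omega_X\cong\cO_X(l)$ with $l=t-n-4$. Okonek \cite{O} asked whether
these two properties characterize Pfaffian subschemes.

Walter \cite{W} found that the only obstruction lies in the middle
cohomology of $X$. An isomorphism $\omega_X\cong\cO_X(l)$ turns Serre
duality into perfect cup product pairings
\begin{equation}\label{pairing}
H^i(\cO_X(j))\times H^{n-i}(\cO_X(l-j))\to H^n(\cO_X(l))
\xrightarrow{\operatorname{tr}}k .
\end{equation}
When $n$ and $l$ are even, one of these is a nondegenerate
$(-1)^{n/2}$-symmetric form on $H^{n/2}(\cO_X(l/2))$. We call it the
\emph{middle form}. A subspace $U$ is \emph{Lagrangian} if
$U=U^\perp$.

\begin{theorem}[Walter]\label{main}
Let $k$ be a field with $\operatorname{char}k\neq2$, and let
$X\subset\PP^{n+3}_k$ be a locally Gorenstein closed subscheme of pure
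dimension $n>0$ with $\omega_X\cong\cO_X(l)$.

\textup{(a)} If $n\not\equiv0\pmod4$, or if $l$ is odd, then $X$ is
Pfaffian.

\textup{(b)} If $n\equiv0\pmod4$ and $l$ is even, then $X$ is Pfaffian
if and only if the middle form has a Lagrangian subspace. This
condition implies that $\chi(\cO_X(l/2))$ is even. It is equivalent to
that parity condition when every element of $k$ is a square, in
particular when $k$ is algebraically closed.
\end{theorem}

The last two sentences are linear algebra. By \eqref{pairing}, the
number $\chi(\cO_X(l/2))$ is congruent modulo $2$ to the rank of the
middle form, and a form with a Lagrangian subspace has even rank. If
every element of $k$ is a square, then a nondegenerate symmetric form
of even rank has an orthonormal basis $e_1,\dots,e_{2r}$, and the
vectors $e_{2i-1}+\sqrt{-1}\,e_{2i}$ span a Lagrangian subspace.

In \cite[Theorem 0.1]{W} the parity condition is stated with no
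hypothesis on squares, but the proof chooses a Lagrangian subspace.
The formulation above is the correct one over a general field, and it
is the one given later by Eisenbud, Popescu and Walter
\cite[Theorem 3.1]{EPW2}. They show that over an infinite field every
nonzero nondegenerate symmetric form is the middle form of a
nonsingular subcanonical fourfold in $\PP^7$ \cite[Theorem 6.1]{EPW2}.
A definite real form of rank $2$ thus gives a fourfold which satisfies
the parity condition and is not Pfaffian over $\mathbb{R}$.

Walter's proof begins by building a four-term locally free resolution
of $\cO_X$ with the Horrocks correspondence. He shows that any
comparison map from this resolution to its dual is an isomorphism. He
then puts a commutative multiplication on it, which requires computing
the cohomology of an exterior square and identifying an obstruction
class with the cup product. We know of no other proof in the
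literature. His method was carried over to codimension $1$ in
\cite{CC}, and to points in $\PP^3$ in \cite[\S7]{EPW1}.

We keep Walter's idea of halving the cohomology by a truncation. We
apply it to $\cO_X$ rather than $\cI_X$, and we do not discard $H^0$.
The point of this paper is that the resulting complex is already
self-dual over the polynomial ring, where minimal resolutions are
unique. So the symmetry can be established among free modules, and the
resolution shortened to four terms afterwards. The Horrocks
correspondence, the multiplication on the resolution and the
obstruction calculation all drop out. We do not use the structure
theorem of \cite{BE} or any result of \cite{W}. The variants in
\cite{W} for characteristic $2$ and for local rings are not treated
here.

Several steps have familiar models. For minimal resolutions of
modules, averaging a duality map with its transpose is a standard
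device; see Grassi \cite{G} and B\"ohning \cite[Theorem 2.4]{Bo}.
Stenger \cite{S} proves the self-duality of the minimal resolutions of
Gorenstein algebras of odd codimension. The computation by which a
symmetric pairing gives a skew-symmetric differential is from
\cite{BE}. The shortening of the complex is in the spirit of
sublagrangian reduction \cite{Ba}. According to \cite{EPW1}, Walter
has also interpreted his obstruction in derived Witt groups, in a
manuscript which we have not seen.

\subsection*{Outline of the Paper}

Section 1 shows that it is enough to represent $\cO_X$ by a complex of
vector bundles, of any length, in which the section $1$ lifts and one
particular differential is skew-symmetric. Section 2 constructs a
self-dual minimal complex from a Lagrangian subspace. Section 3 makes
the self-duality symmetric, which produces that differential. Section
4 shows that the Lagrangian subspace is necessary and completes the
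proof of Theorem \ref{main}. Throughout, $k$ and $X$ are as in the
theorem.

\section{The Reduction to a Skew-Symmetric Differential}

In this section we give two criteria for $X$ to be Pfaffian. The first
says that the right half of \eqref{resol} determines the rest.

\begin{lemma}\label{presentation}
Suppose that $\cE^\vee(-t)\xrightarrow{f}\cE\xrightarrow{g}\cI_X\to0$
is exact, where $\cE$ is a vector bundle and $f$ is skew-symmetric.
Then $X$ is Pfaffian.
\end{lemma}

\begin{proof}
Since $X$ has codimension at least $2$, we have
$\sHom(\cI_X,\cO_\PP)=\cO_\PP$. Applying $\sHom(-,\cO_\PP(-t))$ to the
given sequence therefore shows that $g^\vee$ identifies $\cO_\PP(-t)$
with the kernel of $f^\vee=-f$. So \eqref{resol} is exact.

Off $X$ the map $f$ has corank $1$, so $\cE$ has odd rank $2p+1$. View
$f$ as a section of $(\Lambda^2\cE)(t)$. Its $p$th divided power is a
section $\pi$ of
\[
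(\Lambda^{2p}\cE)(pt)\cong\sHom(\cE,\cO_\PP(s)),\qquad s=c_1(\cE)+pt,
\]
whose local components are the signed Pfaffians of order $2p$ of $f$.
By the elementary properties of Pfaffians, $\pi f=0$, and $\pi$ is
nonzero at every point where $f$ has rank $2p$. Hence $\pi=ug$ for
some $u\in\Hom(\cI_X,\cO_\PP(s))=H^0(\cO_\PP(s))$, and $u$ has no
zeros off $X$. As $X$ contains no hypersurface, $s=0$ and $u$ is a
nonzero constant. After rescaling we have $g=\pi$.
\end{proof}

\begin{proposition}\label{criterion}
Let $(\cP,d)$ be a bounded complex of vector bundles on $\PP$ whose
only nonzero cohomology sheaf is $\cH^0(\cP)=\cO_X$. Then $X$ is
Pfaffian if the following two conditions hold.

\textup{(a)} The section $1$ of $\cO_X$ is represented by a global
section $z$ of $\cP^0$ with $dz=0$.

\textup{(b)} For some $t$ there is an isomorphism
$\cP^{-2}\cong(\cP^{-1})^\vee(-t)$ under which
$d^{-2}\colon\cP^{-2}\to\cP^{-1}$ is skew-symmetric.
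\end{proposition}

\begin{proof}
Put $\cV=\cP^{-1}\oplus\cO_\PP$, and let $\cE$ be the kernel of the
map
\[
\cV\to\cP^0,\qquad(a,c)\mapsto da-cz .
\]
Since $z$ generates $\cH^0(\cP)$, the bounded complex
$0\to\cE\to\cV\to\cP^0\to\cP^1\to\cdots$ is exact. Working from the
right, we see that it splits locally. So $\cE$ is a subbundle of
$\cV$. Write $\iota$ for its inclusion.

Let $g\colon\cE\to\cO_\PP$ be the projection $(a,c)\mapsto c$. A germ
$c$ lies in its image exactly when $cz$ is a coboundary. Hence
\[
\im g=\cI_X,\qquad\ker g=\ker(d^{-1})\oplus0=\im(d^{-2})\oplus0 .
\]
By (b), the map $F=d^{-2}\oplus0\colon\cV^\vee(-t)\to\cV$ is
skew-symmetric, and its image is $\ker g\subset\cE$. Take a local
basis of $\cV$ extending one of $\cE$. The rows of $F$ indexed by the
added basis vectors vanish, so by skew-symmetry the corresponding
columns vanish too. Thus $F=\iota f\iota^\vee$ for a unique
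skew-symmetric $f\colon\cE^\vee(-t)\to\cE$. Since $\iota^\vee$ is
surjective, $\im f=\ker g$, and Lemma \ref{presentation} applies.
\end{proof}

\section{The Self-Dual Minimal Complex}

In this section we construct the complex to which Proposition
\ref{criterion} will be applied.

\subsection*{Notation and Standard Facts}

Let $S=k[x_0,\dots,x_{n+3}]$, with irrelevant ideal $\fm$, and let $I$
be the homogeneous ideal of $X$. Put $t=l+n+4$ and $L=S(-t)$. Modules
and $\Hom$ are graded, chain maps preserve the grading, and tensor
products of modules are over $S$. We write $A\simeq B$ if the
complexes $A$ and $B$ are joined by a chain of quasi-isomorphisms.

A \emph{minimal complex} is a bounded complex $P$ of finitely
generated free modules with $dP\subset\fm P$. We recall two standard
facts.

\begin{enumerate}
\item[(M1)] A bounded complex with finitely generated cohomology is
quasi-isomorphic to a minimal complex.
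\item[(M2)] A quasi-isomorphism between minimal complexes is an
isomorphism. Minimal complexes with $P_1\simeq P_2$ are isomorphic.
\end{enumerate}

For (M1), take a free resolution, which can be chosen finite by the
syzygy theorem, and split off the summands
$S(j)\xrightarrow{\sim}S(j)$. For (M2), a quasi-isomorphism, or a
chain of them, between bounded free complexes is represented by a
homotopy equivalence. This is an isomorphism modulo $\fm$, where the
differentials vanish, so Nakayama's lemma applies.

For a complex $A$ of $S$-modules, let
\[
A'=\Hom_k\bigl(A,\,k(-l)[-n]\bigr),
\qquad\text{so that}\quad(A')^i_j=(A^{n-i}_{l-j})^* .
\]
This functor is exact, and $(A\otimes B)'=\Hom_S(A,B')$.

Finally, let $D=\bigotimes_{i}(S\to S_{x_i})$ be the extended
\v{C}ech complex of $S$. It consists of flat modules in degrees
$0,\dots,n+4$, with $D^0=S$. By the usual computation of the
cohomology of projective space, its only cohomology is $H^{n+4}(D)$,
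whose graded $k$-dual is $S(-n-4)$. In our notation this says
\begin{equation}\label{Ddual}
(D[1])'\simeq S(-n-4)[n+3](-l)[-n]=L[3].
\end{equation}

\subsection*{Construction of the Complex}

Let $C$ be the \v{C}ech complex of $X$ for the standard affine cover:
\[
C^i=\bigoplus_{a_0<\dots<a_i}(S/I)_{x_{a_0}\cdots x_{a_i}},
\qquad H:=H^*(C)=\bigoplus_{i,j}H^i(\cO_X(j)).
\]
If $n$ and $l$ are both even, assume that the middle form has a
Lagrangian subspace $U$. Otherwise put $U=0$. Following
\cite[\S3]{W}, we single out the $S$-submodule
\[
W=\bigoplus_{i<n/2,\ j\in\mathbb{Z}}H^i(\cO_X(j))\ \oplus
\bigoplus_{i=n/2,\ j>l/2}H^i(\cO_X(j))\ \oplus\ U
\]
of $H$. Away from its possible fixed point $(n/2,l/2)$, the involution
$(i,j)\mapsto(n-i,l-j)$ exchanges the indices which occur in $W$ with
those which do not. Hence $W=W^\perp$ for the pairing \eqref{pairing}.

By Serre vanishing and \eqref{pairing}, the group $H^i(\cO_X(j))$
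vanishes when $i>0$ and $j\gg0$, and also when $i<n$ and $j\ll0$. So
$H^0(C)=\Gamma_*(\cO_X)$ is finitely generated, and $H^i(C)$ has
finite length for $0<i<n$. Since $0<n/2<n$, the module $W$ is finitely
generated, while $H/W$ vanishes in all large degrees $j$.

Let $\nu=\lfloor n/2\rfloor$, and let $M\subset C$ be the subcomplex
\[
M\colon\qquad0\to C^0\to\dots\to C^{\nu-1}\to M^\nu\to0,
\]
where $M^\nu$ consists of the cocycles in $C^\nu$ whose classes lie in
$W$. Then $H^*(M)=W$ and $H^*(C/M)=H/W$. By (M1) there is a minimal
complex $P\simeq M$. The last nonzero term of a minimal complex
carries nonzero cohomology, by Nakayama's lemma. So $P$ and its
associated complex of sheaves $\widetilde P$ satisfy
\begin{equation}\label{shape}
P^i=0\ \text{ for }i>n/2,\qquad H^0(P)=\Gamma_*(\cO_X),\qquad
\cH^i(\widetilde P)=0\ \text{ for }i\neq0 .
\end{equation}

\begin{proposition}\label{selfdual}
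There is an isomorphism of complexes $P\cong\Hom_S(P,L[3])$.
\end{proposition}

\begin{proof}
Both complexes are minimal. By (M2) it is enough to show that
\[
M\simeq(C/M)'\simeq\Hom_S(P,L[3]).
\]

The first relation is Serre duality on $X$. The trace is a linear form
on the cocycles in $C^n_l$ which kills the coboundaries. Extend it
linearly to $C^n_l$, and by zero to the other $C^i_j$, and call the
result $\tau$. The cup product is a chain map $C\otimes C\to C$, so
$a\mapsto\tau(a\cup-)$ is an $S$-linear chain map $C\to C'$. Moreover
$\tau(M\cup M)=0$. Indeed, a product of cochains in $M$ reaches $C^n$
only if both lie in $M^{n/2}$, and then they are cocycles with classes
in $W=W^\perp$. So our map restricts to a chain map $M\to(C/M)'$. On
cohomology this is the map $W\to(H/W)'$ given by \eqref{pairing},
which is bijective because $W=W^\perp$.

The second relation is local duality on $S$. Each $C^i$ is a direct
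sum of modules $N$ on which some variable $x_a$ is invertible, and for
such $N$ the complex $N\otimes(S\to S_{x_a})$ is contractible. Hence
$C\otimes D$ is acyclic. On the other hand, $H/W$ vanishes in large
degrees, so $C/M$ becomes acyclic when any variable is inverted. Hence
$(C/M)\otimes D^i$ is acyclic for $i>0$, and the projection
$(C/M)\otimes D\to C/M$ is a quasi-isomorphism. Tensoring
$0\to M\to C\to C/M\to0$ with the flat complex $D$ now gives
\[
C/M\simeq(C/M)\otimes D\simeq M\otimes D[1]\simeq P\otimes D[1].
\]
Dualizing and using \eqref{Ddual}, we get
\[
(C/M)'\simeq\Hom_S\bigl(P,(D[1])'\bigr)\simeq\Hom_S(P,L[3]).\qedhere
\]
\end{proof}

\section{The Symmetric Pairing}

In this section we make the self-duality of $P$ symmetric and deduce
that $X$ is Pfaffian. Let $T$ be the involution of the complex
$P\otimes P$ given by $T(x\otimes y)=(-1)^{ij}\,y\otimes x$ for
$x\in P^i$ and $y\in P^j$.

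\begin{lemma}\label{homotopy}
Every chain map $\beta\colon P\otimes P\to L[3]$ is homotopic to
$\beta T$.
\end{lemma}

\begin{proof}
Put $Q=P\otimes P$. We must show that $T$ acts as the identity on
$H^3(\Hom_S(Q,L))$. By \eqref{shape}, the sheaf associated to $H^j(Q)$
is $\sTor_{-j}^{\cO_\PP}(\cO_X,\cO_X)$. Thus all the $H^j(Q)$ are
supported on the affine cone over $X$, which has codimension $3$. For
$j>0$ they are supported at the origin, which has codimension $n+4$.
For $j>n$ they vanish, since $Q^j=0$.

Recall that $\Ext^i_S(N,L)=0$ if $N$ is finitely generated and $i$ is
less than the codimension of its support \cite[\S\S1.2, 2.1]{BH}. In
the spectral sequence
\[
\Ext^i_S(H^j(Q),L)\ \Longrightarrow\ H^{i-j}(\Hom_S(Q,L)),
\]
the terms of total degree $3$ are the modules
$\Ext^{j+3}_S(H^j(Q),L)$. They vanish for $j<0$ because $j+3<3$, for
$0<j\leq n$ because $j+3<n+4$, and trivially for $j>n$. So
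$H^3(\Hom_S(Q,L))$ is a subquotient of $\Ext^3_S(H^0(Q),L)$,
compatibly with $T$.

On the sheaf $\cO_X\otimes\cO_X=\cO_X$ associated to $H^0(Q)$, the
exchange of the factors is the identity. So the endomorphism $T-1$ of
$H^0(Q)$ factors through a module $N$ of finite length. Since
$\Ext^3_S(N,L)=0$, it induces zero on $\Ext^3_S(H^0(Q),L)$.
\end{proof}

\begin{proposition}\label{sufficient}
If $n$ or $l$ is odd, or if the middle form has a Lagrangian subspace,
then $X$ is Pfaffian.
\end{proposition}

\begin{proof}
Under these hypotheses the complex $P$ of Section 2 is defined. Write
the isomorphism of Proposition \ref{selfdual} as
$x\mapsto\beta(x\otimes-)$, where $\beta\colon P\otimes P\to L[3]$ is
a chain map, and put
\[
\gamma=\tfrac12(\beta+\beta T).
\]
Then $\gamma T=\gamma$, and $\gamma$ is homotopic to $\beta$ by Lemma
\ref{homotopy}. So $x\mapsto\gamma(x\otimes-)$ is a quasi-isomorphism
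$P\to\Hom_S(P,L[3])$, and by (M2) it is an isomorphism. In particular
it identifies $P^{-2}$ with $\Hom_S(P^{-1},L)$. For $x,y\in P^{-2}$ we
have
\[
0=\gamma\bigl(d(x\otimes y)\bigr)
=\gamma(dx\otimes y)+\gamma(x\otimes dy)
=\gamma(y\otimes dx)+\gamma(x\otimes dy).
\]
This says that $d^{-2}$ is skew-symmetric under the identification. So
$\widetilde P$ satisfies condition (b) of Proposition \ref{criterion}.
By \eqref{shape} its only cohomology sheaf is $\cO_X$, in degree $0$,
and a cocycle $z\in P^0_0$ representing $1\in\Gamma_*(\cO_X)$ gives
condition (a).
\end{proof}

\section{The Lagrangian Condition}

In this section we prove the converse. The argument is parallel to the
one for codimension $1$ in \cite[Lemma 4.5]{K}.

\begin{proposition}\label{necessary}
If $X$ is Pfaffian, and $n=2\nu$ and $l=2m$ are even, then for some
isomorphism $\omega_X\cong\cO_X(l)$ the middle form has a Lagrangian
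subspace.
\end{proposition}

\begin{proof}
Let $\cF$ be a resolution of $\cO_X$ as in \eqref{resol}, placed in
degrees $-3,\dots,0$. For a bounded complex $\cA$ of vector bundles,
put $\cA^\dagger=\sHom(\cA,\cO_\PP(-t)[3])$, with $t$ as in that
resolution. The complexes $\cF$ and $\cF^\dagger$ have the same terms
and, up to sign, the same differentials. So there is an isomorphism
$\sigma\colon\cF\to\cF^\dagger$ which is $\pm1$ on each term. It
induces an isomorphism
\begin{equation}\label{eta}
\cO_X\cong\sExt^3(\cO_X,\cO_\PP(-t))=\omega_X(n+4-t).
\end{equation}
The Hilbert polynomial of $X$ is not constant, so $t=l+n+4$.

Now $\cA^\dagger(m)=\sHom(\cA(m),\omega_\PP[3])$, so Serre duality on
$\PP$ gives isomorphisms of hypercohomology groups
\[
\HH^\nu(\cA^\dagger(m))\cong\HH^\nu(\cA(m))^*
\]
which are natural in $\cA$. For $\cA=\cF$ this is, up to sign, Serre
duality on $X$, because duality is compatible with closed immersions
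\cite[Chapter III]{Ha}. Thus $\sigma$ induces on
$\HH^\nu(\cF(m))=H^\nu(\cO_X(m))$ the middle form attached to
\eqref{eta}, up to sign.

Take for $\cA$ the subcomplex $\cE\to\cO_\PP$ of $\cF$, with inclusion
$\alpha$. The sequence
\[
0\to\cA\xrightarrow{\alpha}\cF
\xrightarrow{\alpha^\dagger\sigma}\cA^\dagger\to0
\]
is exact, and it gives an exact sequence
\[
\HH^\nu(\cA(m))\xrightarrow{\alpha_*}H^\nu(\cO_X(m))
\to\HH^\nu(\cA(m))^* .
\]
By naturality the second map is
$x\mapsto\pm\langle x,\alpha_*(-)\rangle$, where
$\langle\ ,\ \rangle$ is the middle form. Exactness therefore says
that $\im\alpha_*=(\im\alpha_*)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n\equiv2\pmod4$ and $l$ is even, then the middle form is
symplectic and so has a Lagrangian subspace. Hence Proposition
\ref{sufficient} gives (a) and the sufficiency in (b). Proposition
\ref{necessary} gives the necessity for one choice of the isomorphism
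$\omega_X\cong\cO_X(l)$, and the comparison with parity was made in
the introduction.

It remains to check that the choice of isomorphism does not matter in
(b). Two choices differ by a unit $u$ of $R=H^0(\cO_X)$. Since
$n\geq4$, any two components of $X_{\bar k}$ meet. So in
$R\otimes_k\bar k$ we can write $u=c+\epsilon$ with $c\in\bar k^*$ and
$\epsilon$ nilpotent. In characteristic $0$ we have
$c=\operatorname{Tr}_{R/k}(u)/\dim_kR\in k$, and $u/c$ is a square in
$R$ by the binomial series. In odd characteristic we have
$u^q=c^q\in R\cap\bar k=k$ for a large power $q$ of the
characteristic, and $u^{1-q}$ is a square. In both cases $u=av^2$ with
$a\in k^*$ and $v\in R^*$. The two middle forms are then
$\langle x,y\rangle$ and $a\langle vx,vy\rangle$, and one has a
Lagrangian subspace if and only if the other does.
\end{proof}

\end{document}
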